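\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\waist}{waist}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\FillRad}{FillRad}
\DeclareMathOperator{\Dehn}{Dehn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Positive scalar curvature and slicings by surfaces of bounded area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
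Gromov conjectured that an $n$-manifold with scalar curvature at least one maps to an $(n-2)$-dimensional polyhedron with fibers of area at most $C(n)$. For closed oriented manifolds of dimension $n\geq5$ we prove that this is equivalent to its homological form: every homological slicing by surfaces can be replaced by a map defined on the manifold itself, losing only a dimensional factor in area.

As an application, we prove the area bound in every conformal class on a closed oriented manifold of dimension $n\geq4$, with a constant depending on the class. The constant depends only on $n$ if the class contains an Einstein metric or a metric of nonnegative sectional curvature. We do not prove the conjecture in general.
\end{abstract}

\maketitle

\section{Introduction}

A manifold with uniformly positive scalar curvature is expected to be small in two directions. The first evidence in dimensions above three came from filling estimates in codimension two. Chodosh and Li \cite{CL} used such estimates to rule out positive scalar curvature on closed aspherical manifolds of dimensions four and five, and Gromov \cite{Gro20} treated dimension five independently. Chen, Chu and Zhu \cite{CCZ} extended the estimates to manifolds with arbitrary ends. Recently OpenAI \cite{OAI} proved Gromov's width conjecture: a complete $n$-manifold with $R\geq1$ and $n\geq 4$ maps continuously to an $(n-2)$-dimensional complex with fibers of diameter at most $C(n)$.

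A bound on the diameter of the fibers says nothing about their area. The statement for area is a separate conjecture. For a closed Riemannian $n$-manifold put
\[
\waist(M,g)=\inf_f\ \sup_{y\in P}\ \mathcal H^2_g\big(f^{-1}(y)\big),
\]
where $f:M\to P$ ranges over piecewise linear (PL) maps to compact polyhedra of dimension at most $n-2$.

\begin{conjecture}[Gromov, see \cite{Gro19}]\label{Conj}
If $R(g)\geq\sigma>0$, then $\waist(M,g)\leq C(n)/\sigma$.
\end{conjecture}

In dimension three, such slicings were constructed by Liokumovich and Maximo \cite{LM} using minimal surfaces and mean curvature flow. These tools depend on the fibers being hypersurfaces. In higher codimension, min-max and filling arguments produce families of cycles that may overlap and cancel, and so are not the fibers of a map. Such families are described by the following notion, a PL version of the homology waist of Nabutovsky, Rotman and Sabourau \cite{NRS}.

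\begin{definition}
Let $M^n$ be closed and oriented. A \emph{homological slicing} of $M$ is a diagram of PL maps
\[
M\xleftarrow{\ \varphi\ }N\xrightarrow{\ h\ }P,
\]
where $N$ is a closed oriented $n$-dimensional pseudomanifold, $\varphi$ has degree one, $P$ is a compact polyhedron of dimension $n-2$, and all fibers of $h$ have dimension at most two. Its \emph{area} is $\sup_y\Area(\varphi|_{h^{-1}(y)})$, counted with multiplicity. Its \emph{fiber classes} are the classes $\pm\varphi_*[h^{-1}(y)]\in H_2(M;\mathbb Z)$ of the generic fibers. We denote by $W(M,g)$ the infimum of the areas of homological slicings.
\end{definition}

Taking $N=M$ gives $W\leq\waist$. Our main result is the reverse inequality. It needs no curvature assumption.

\begin{theorem}\label{Thm: main}
Let $(M^n,g)$ be a closed oriented Riemannian manifold.
\begin{itemize}
\item[(i)] If $n\geq5$, then $\waist(M,g)\leq C(n)\,W(M,g)$.
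\item[(ii)] If $n\geq4$ and $M$ has a homological slicing of area $A$ whose fiber classes vanish, then $\waist(M,g)\leq C(n)A$.
\end{itemize}
\end{theorem}

\begin{corollary}
For closed oriented manifolds of dimension $n\geq5$, Conjecture \ref{Conj} is equivalent to the assertion that $R(g)\geq\sigma>0$ implies $W(M,g)\leq C(n)/\sigma$.
\end{corollary}

Homological slicings are much easier to build than maps, and we use this to prove the following.

\begin{theorem}\label{Thm: conformal}
Let $(M^n,g_0)$, $n\geq4$, be closed and oriented, with sectional curvature at least $-1$ and diameter at most $D$. If $g$ is conformal to $g_0$ and $R(g)>0$, then
\[
\waist\big(M,\,R(g)\,g\big)\leq C(n,D).
\]
In particular, $R(g)\geq\sigma>0$ implies $\waist(M,g)\leq C(n,D)/\sigma$. If $g_0$ is Einstein or has nonnegative sectional curvature, the constant depends only on $n$.
\end{theorem}

After scaling, every conformal class contains such a metric $g_0$. Nothing is assumed about the conformal factor, so $g$ may have any number of long necks and arbitrarily negative Ricci curvature.

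For an arbitrary metric on a simply connected manifold, we reduce the conjecture to an isoperimetric inequality for short loops. Let $\Dehn(\ell)$ be the supremum, over PL loops of length at most $\ell$, of the infimal area of a spanning PL disk.

\begin{theorem}\label{Thm: Dehn}
Let $(M^n,g)$, $n\geq5$, be closed and simply connected. Then
\[
\waist(M,g)\leq C(n)\Dehn\big(7\FillRad(M,g)\big).
\]
In particular, $R(g)\geq\sigma>0$ implies $\waist(M,g)\leq C(n)\Dehn\big(C(n)/\sqrt\sigma\big)$.
\end{theorem}

Bounds for the homology waist by filling functions are due to \cite{NRS}. What is new in Theorem \ref{Thm: Dehn} is that the map is defined on $M$.

\begin{remark}
These results fall short of Conjecture \ref{Conj}, because we do not bound $W(M,g)$ uniformly over all conformal classes. We also do not control the diameter of our fibers.
\end{remark}

\subsection{Outline of the proof}
\subsubsection{On the proof of Theorem \ref{Thm: main}}
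Take a triangulation of $M$ of small size $\delta$, and let $Z$ be the $(n-2)$-skeleton of the dual cell structure. We squeeze everything outside a neighborhood of $Z$ towards the $1$-skeleton. This idea comes from the bend-and-cancel construction of Gromov and Guth (see \cite{Guth}). Afterwards, the area of a fiber is about $\delta^2$ times the number of its points on $Z$. So it is enough to find a map from $Z$ to an $(n-2)$-dimensional polyhedron which has multiplicity about $A/\delta^2$ and extends continuously over $M$.

A homological slicing gives the multivalued map $h\circ\varphi^{-1}$ on $Z$, which has the right multiplicity. We make it single-valued by representing $\varphi^{-1}(B)$, for each top cell $B$ of $Z$, by a disk. This requires new cells in the target, over which the multiplicity is large. However, each new cell is used by only boundedly many $B$, so its contribution to the area vanishes as $\delta\to0$.

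The extension over $M$ has a single obstruction, the value of $w_2(M)$ on the fiber classes. We remove it beforehand by changing the slicing.

\subsubsection{On the proofs of Theorems \ref{Thm: conformal} and \ref{Thm: Dehn}}
Write $R(g)g=Vg_0$. The equation for conformal change gives $\int_{B_r}V\leq Cr^{n-2}$. By the coarea formula, a typical codimension $n-2$ level set of cutoff functions at scale $r$ then has bounded area, whatever $r$ is. We place cutoff functions of all scales on $M\times[0,m]$, and use the Lov\'asz local lemma to make all the relevant level sets typical at once. They assemble into a homological slicing. Theorem \ref{Thm: Dehn} follows by applying Theorem \ref{Thm: main} to a version of the construction in \cite{NRS}.

\medskip
Section \ref{Sec: prelim} contains the notation and three topological lemmas. Theorem \ref{Thm: main} is proved in Section \ref{Sec: main}, and the applications in Section \ref{Sec: applications}.

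\section{Preliminaries}\label{Sec: prelim}

\subsection{Set-up and notations}\label{Subsec: setup}
Throughout, $M$ is closed, connected and oriented, $n\geq4$, and $C$ denotes a constant depending only on $n$ unless we say otherwise. A \emph{closed oriented $d$-pseudomanifold} is a finite pure $d$-dimensional complex with oriented top simplices, in which each $(d-1)$-simplex lies in exactly two top simplices and receives opposite orientations from them. It need not be connected. Its vertex links are again closed oriented pseudomanifolds.

The PL structure on $M$ comes from a smooth triangulation. Two such structures are related by homeomorphisms with bi-Lipschitz constant arbitrarily close to one \cite[Theorem 10.5]{Mun}, so the choice does not affect our statements. We use a smooth triangulation $T_0$ whose simplices are $C$-bi-Lipschitz to regular Euclidean simplices of one common size \cite{Bow}. Its edgewise subdivisions \cite{EG} have the same property and arbitrarily small size. We write $T$ for such a subdivision, of small size $\delta$. By comparing volumes, a ball of radius $\delta$ meets at most $C$ simplices of $T$. A convex polygon in a simplex of $T$ has area at most $C\delta^2$.

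For each vertex $v$ of $T$, let $x_v:M\to\R$ be affine on the simplices of $T$, with values at the vertices a small generic perturbation of those of the barycentric coordinate of $v$. For $\tau\in T$ put
\[
B(\tau)=\Big\{x_v=\max_w x_w\ \text{ for every vertex }v\text{ of }\tau\Big\}.
\]
For small perturbations, these \emph{blocks} form a cell decomposition dual to $T$. Thus $B(\tau)$ meets $\tau$ in one point $b(\tau)$. These points are the vertices of a derived subdivision $T'$, and $B(\tau)$ is spanned by the $b(\tau')$ with $\tau'\supset\tau$.

We call the $(n-2)$-dimensional blocks \emph{top blocks}. Their union is $Z$, and $Z^0$ is the union of the $(n-3)$-dimensional blocks. The top blocks through a given point are dual to $2$-faces of a single simplex of $T$.

\subsection{Reducing the dimension of fibers}

\begin{lemma}\label{Lem: refine}
Let $K$ be a finite pure $n$-complex, and let $F:K\to\R^a$ be affine of rank at most $n-2$ on each simplex. There is a map $G:K\to\R^{n-2}$, affine on the simplices of the barycentric subdivision $K'$, such that $(F,G)$ has rank exactly $n-2$ on each $n$-simplex of $K'$.
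\end{lemma}

Consequently the image of $(F,G)$ is an $(n-2)$-dimensional polyhedron. Each fiber lies in a fiber of $F$ and meets each simplex of $K'$ in a convex set of dimension at most two.

\begin{proof}
For a simplex $\beta$ of $K$ put
\[
e(\beta)=n-2-\max_{\beta'\supset\beta}\rank F|_{\beta'}\geq0.
\]
At the barycenter $\hat\beta$, let $G(\hat\beta)$ be a generic vector of $\R^{e(\beta)}\times\{0\}\subset\R^{n-2}$. Consider the simplex of $K'$ given by a flag $\beta_0\subset\dots\subset\beta_n$. Since $e(\beta_j)\leq e(\beta_n)$, the rank of $(F,G)$ on it is at most $\rank F|_{\beta_n}+e(\beta_n)=n-2$.

For the lower bound, let $E_j$ be the kernel of the differential of $F|_{\beta_j}$, and let $k_j=\dim E_j$. Then $k_0=0$ and $k_j-k_{j-1}\in\{0,1\}$. For every $\beta'\supset\beta_j$ we have $k_j\leq n-\rank F|_{\beta'}$, so $e(\beta_j)\geq k_j-2$.

We show by induction that $\dim dG(E_j)\geq k_j-2$, where $dG$ is the differential on our simplex. The only case to consider is $k_j=k_{j-1}+1$ with $\dim dG(E_{j-1})=k_j-3$. Take $\xi\in E_j\setminus E_{j-1}$. When $\xi$ is expressed in terms of $\hat\beta_0,\dots,\hat\beta_j$, the coefficient of $\hat\beta_j$ is nonzero. Since $e(\beta_j)>k_j-3$, a generic choice of $G(\hat\beta_j)$ gives $dG(\xi)\notin dG(E_{j-1})$. This completes the induction. For $j=n$, it says that the kernel of $d(F,G)$ has dimension at most two.
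\end{proof}

\subsection{Spheres of bounded multiplicity}

\begin{lemma}\label{Lem: sphere}
Let $X$ be a closed oriented $d$-pseudomanifold, $d\geq1$. There are a compact $d$-dimensional polyhedron $X^+\supset X$ and a PL map $s:\mathbb S^d\to X^+$ such that $s_*[\mathbb S^d]=[X]$, the image of $s$ is not contained in $X$, and each point of $X$ has at most $(d+1)!$ preimages.
\end{lemma}

\begin{proof}
If $d=1$, then $X$ is a disjoint union of circles. Join each of them to one new point by a new arc, and traverse the circles in turn.

Let $d\geq2$. The stars $v*L_v$ of the vertices of $X$ in the barycentric subdivision tile $X$, and each point lies in at most $d+1$ of them. Induction gives maps $s_v:\mathbb S^{d-1}\to L_v^+$. Attach $v*L_v^+$ to $X$ along $v*L_v$. Then attach the cone over $\bigcup_vL_v^+$ with a new apex $o$, and call the result $X^+$.

The suspension of $s_v$, with poles $v$ and $o$, represents $v*L_v-o*L_v$. As $X$ is a cycle, $\sum_v[L_v]=0$, so these cycles add up to $[X]$. Let $s$ be the sum of the suspensions, based at $o$. A point of $v*L_v$ has at most $d!$ preimages under the suspension of $s_v$, and the other points of $X$ have none.
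\end{proof}

\subsection{Removing the Stiefel--Whitney class}

\begin{lemma}\label{Lem: spin}
If $M$ has a homological slicing of area $A$, then it has one of area at most $5A$ such that $w_2(M)$ vanishes on all its fiber classes.
\end{lemma}

\begin{proof}
An integral simplicial $d$-cycle $z$, $d\geq 1$, is carried by a pseudomanifold $X(z)$, constructed as follows. Take $|z(q)|$ copies of each simplex $q$. Over each $(d-1)$-simplex, glue the facets in oppositely oriented pairs. Over each simplex of lower dimension, identify all the faces. The projection from $X(z)$ has multiplicity at most $\max_p\sum_{q\supset p}|z(q)|$, where $p$ ranges over the $(d-1)$-simplices.

Triangulate $N$ and $P$ so that $h$ is simplicial. The fibers have dimension at most two, so every $n$-simplex maps onto an $(n-2)$-simplex. Orient the $(n-2)$-simplices $q$ of $P$, and call $q$ \emph{odd} if $w_2(M)$ is nonzero on the fiber class over $q$. We may assume that some $q$ is odd.

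For a facet $p$ of $q$, let $c_{q,p}$ be the limit of the cycles $h^{-1}(y)$ as $y$ tends from the interior of $q$ to the barycenter $\hat p$. It is a sum of cells $h^{-1}(\hat p)\cap\beta$, where $\beta$ is an $(n-1)$-simplex over $p$. Each such $\beta$ lies in exactly two $n$-simplices. Therefore
\begin{equation}\label{Eq: limit cycles}
\sum_{q\supset p}\pm c_{q,p}=0,\qquad\sum_{q\supset p}\Area(\varphi|_{c_{q,p}})\leq2A.
\end{equation}
Let $\nu(p)$ be the number of odd simplices containing $p$. It is even by \eqref{Eq: limit cycles}, and $\nu=\max_p\nu(p)\geq2$. Again by \eqref{Eq: limit cycles}, there is a PL map $S\to M$ from a closed oriented $2$-pseudomanifold with $\langle w_2,[S]\rangle\neq0$ and area at most $2A/\nu$.

Let $z_0$ be the sum of the odd simplices. Then $\partial z_0=2b$, where $b$ is a cycle and $2|b(p)|\leq\nu(p)$. Form $P'$ by attaching $\Cone X(b)$ to $P$ along the projection $X(b)\to P$. Orient the cone so that its boundary is $b$. Then $z=z_0-2\Cone X(b)$ is an $(n-2)$-cycle in $P'$, and $X(z)\to P'$ has multiplicity at most $\max\{2\nu,4\}=2\nu$.

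Replace $N$ by $N\sqcup(S\times X(z))$. Map the new part to $M$ through $S$ and to $P'$ through $X(z)$. The degree is still one, and the area grows by at most $4A$. The fiber class over $q$ changes by $z(q)[S]$, and $z(q)$ is odd exactly when $q$ is odd.
\end{proof}

\section{Proof of Theorem \ref{Thm: main}}\label{Sec: main}

\subsection{Reduction to the dual skeleton}

\begin{proposition}\label{Prop: squeeze}
Let $\Sigma$ be a compact $(n-2)$-dimensional polyhedron, and let $f_0:Z\to\Sigma$ be a PL map that extends continuously over $M$. Suppose that
\begin{itemize}
\item $f_0$ is affine on the simplices of a subdivision of $Z$ that has at most $m$ simplices in each simplex of $T$;
\item each fiber of $f_0$ is contained in the union of at most $k$ points and at most $l$ top blocks.
\end{itemize}
Then $\waist(M,g)\leq\big(Ck+C(n,m)\,l\big)\delta^2$.
\end{proposition}

\begin{proof}
Every simplex of $T'$ is a join $\alpha*\beta$, where $\alpha$ lies in the $1$-skeleton of $T$ and $\beta$ lies in $Z$. One of the two may be empty. Let $T''$ be the barycentric subdivision of $T'$. Let $\mathcal N$ and $U$ be its subcomplexes spanned by the barycenters $\widehat{\alpha*\beta}$ with $\beta\neq\emptyset$ and with $\alpha\neq\emptyset$, respectively. They are complementary regular neighborhoods of $Z$ and of the $1$-skeleton.

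The simplicial map
\[
\pi:\mathcal N\to Z,\qquad\widehat{\alpha*\beta}\mapsto\hat\beta,
\]
is a deformation retraction. It keeps each point in every simplex of $T$ containing it, and it has rank $n-2$ on each $n$-simplex. So each fiber of $\pi$ consists of at most $C$ convex sets of dimension at most two, each in a simplex of $T''$.

The map $f_0\circ\pi$ is affine on a subdivision of $\mathcal N$ with at most $C(n,m)$ simplices in each simplex of $T$. By hypothesis it extends to a map $F:M\to\Sigma$, which we take to be PL. Insert in $U$ a collar of $\partial U$ along whose lines $F$ is constant. The collar can be triangulated so as to join the given triangulation of $\partial U$ to any subdivision of it. We may therefore assume that $F$ is affine on a PL triangulation $K$ of $M$ that contains our subdivision of $\mathcal N$ as a subcomplex. Let $(F,G)$ be given by Lemma \ref{Lem: refine}.

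For $0<\eta<1$, let $\psi_\eta:M\to M$ be the PL homeomorphism that is affine on the simplices of $T''$, sends
\[
\widehat{\alpha*\beta}\ \longmapsto\ (1-\eta)\hat\alpha+\eta\hat\beta\qquad(\alpha,\beta\neq\emptyset),
\]
and fixes the other vertices. Put $f=(F,G)\circ\psi_\eta^{-1}$. A fiber of $f$ has the form $\psi_\eta(S)$, where $S$ is a fiber of $(F,G)$.

The areas of the sets $S\cap U$ have a finite bound independent of $S$ and $\eta$. On each simplex of $U$, the map $\psi_\eta$ converges to an affine map of rank at most one as $\eta\to0$. Hence $\mathcal H^2(\psi_\eta(S\cap U))\to0$ uniformly in $S$.

The set $S\cap\mathcal N$ is contained in $\pi^{-1}(f_0^{-1}(y))$ for some $y$. Its part over the $k$ points lies in at most $Ck$ convex polygons. Its part over the $l$ blocks lies in at most $C(n,m)l$ simplices of $K'$, hence in that many convex polygons. Each polygon lies in a simplex of $T''$. Its image under $\psi_\eta$ is thus a convex polygon in a simplex of $T$, and has area at most $C\delta^2$.
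\end{proof}

\subsection{Construction of the map}\label{Subsec: construction}
Fix a homological slicing $(N,\varphi,h)$ of area $A$, with $P\subset\R^a$. Triangulate $N$ so that $h$ is affine on simplices and $\varphi$ is simplicial with respect to a subdivision $T_1$ of $T_0$. These data stay fixed while $\delta\to0$. The notation $O(\cdot)$ allows constants that depend on them, but not on $\delta$.

\medskip\noindent{\bf Step 1.} General position.
\medskip

For a block $B$ put $B_N=\varphi^{-1}(B)$, and put $Z_N=\varphi^{-1}(Z)$ and $Z_N^0=\varphi^{-1}(Z^0)$. The set $B_N$ is cut out of $N$ by equalities and inequalities between the PL functions $x_v\circ\varphi$. Our generic perturbation includes the addition of generic constants, so the equalities are transversal on every cell on which the functions are affine. It follows that $B_N$ is an oriented pseudomanifold with boundary, of the same dimension as $B$, and that $B\mapsto B_N$ is a chain map. Since $\varphi$ has degree one, $\varphi_*B_N=B$ for $n$-dimensional blocks. Taking boundaries gives the same identity for all blocks.

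Each fiber of $h$ is a union of $O(1)$ convex cells of dimension at most two. Their images under $\varphi$ have only finitely many directions. In a simplex of $T$, the set $Z$ lies in at most $C$ flats $\{x_u=x_v=x_w\}$, and by genericity these are transverse to those directions. Thus:
\begin{equation}\label{Eq: transversal}
\parbox{0.8\linewidth}{the image under $\varphi$ of a cell of a fiber of $h$ contains at most $C$ points of $Z$ in each simplex of $T$.}
\end{equation}

Cut $Z$ into convex cells by the simplices of $T'$ and $T_1$, and cut their preimages by the simplices of $N$. Then $\varphi$ maps cells of $Z_N$ onto cells of $Z$. After taking compatible derived subdivisions, $\varphi:Z_N\to Z$ is simplicial, and each $B$ and $B_N$ has $O(1)$ simplices.

\medskip\noindent{\bf Step 2.} Replacing each $B_N$ by a disk.
\medskip

Attach $Z_N^0\times[0,1]$ to $Z_N$ along $Z_N^0\times\{0\}$. Join $Z_N^0\times\{1\}$ to a copy of $Z$ by the simplicial mapping cylinder of $\varphi:Z_N^0\to Z^0$. Call the resulting $(n-2)$-complex $Y_0$. The product and the cylinder define a prism operator $\Lambda$ on the chains of $Z_N^0$, with $\partial\Lambda+\Lambda\partial=\varphi_*-\mathrm{id}$. For a top block $B$, the chain
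\[
c_B=B_N+\Lambda(\partial B_N)
\]
satisfies $\partial c_B=\partial B$.

For each top block $B$ we now attach further cells, which are used for $B$ only. First attach a cone over $\partial B_N\times\{1\}$. Then
\[
X_B=B_N\cup\big(\partial B_N\times[0,1]\big)\cup\Cone\big(\partial B_N\times\{1\}\big)
\]
is a closed oriented pseudomanifold. We have $c_B-B=[X_B]+z_B$, where $z_B$ is a cycle whose support misses $Z_N$. Attach the polyhedron $X_B^+$ of Lemma \ref{Lem: sphere} along $X_B$, so that $[X_B]$ is represented by a sphere. Attach also the cone over the $(n-3)$-skeleton of the support of $z_B$. This makes the support $(n-3)$-connected, so $z_B$ is represented by a PL sphere missing $Z_N$, by the Hurewicz theorem. Finally, join each of the two spheres to $B$ by a new edge that misses $Z_N$.

Let $Y$ be the resulting $(n-2)$-complex. Define $j:Z\to Y$ by starting from the inclusion and adding, in the interior of each top block, the two spheres along the two edges. Then:
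\begin{itemize}
\item[(a)] $j$ is the inclusion on $Z^0$, and $j_*B=c_B$;
\item[(b)] $j(B)\cap Z_N\subset B_N$, and each point of $B_N$ has at most $(n-1)!$ preimages in $B$;
\item[(c)] $j(B)$ lies in the subcomplex $Y_B$ formed by $B$, $B_N$, the product and cylinder over $\partial B_N$, and the cells attached for $B$.
\end{itemize}
The simplicial maps $\varphi:B_N\to B$ fall into $O(1)$ combinatorial types. We make the construction once for each type, so that $j|_B$ is affine on a subdivision with $O(1)$ simplices.

\medskip\noindent{\bf Step 3.} Applying $h$.
\medskip

Subdivide $Y$ barycentrically, so that $Z_N$ is a full subcomplex. Let $I$ be the set of vertices outside $Z_N$. Define $H:Y\to\R^a\times\R^I$, affine on simplices, by
\[
H(v)=(h(v),0)\quad(v\in Z_N),\qquad H(v)=(0,e_v)\quad(v\in I).
\]
Identify $P$ with $P\times\{0\}$, and put $Q=H(Y)\cup P$ and $f_0=H\circ j$. For $y\in P$ we have $H^{-1}(y)=h^{-1}(y)\cap Z_N$.

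For $y\in Q\setminus P$, the set $H^{-1}(y)$ lies in the open star of some $v\in I$. By (c), if $y\in f_0(B)$ then $v\in Y_B$. Either $v$ was attached for one particular block, or it lies over a point of $Z$ and belongs to $Y_B$ only when that point is in $B$. Hence:
\begin{equation}\label{Eq: private}
\parbox{0.8\linewidth}{for $y\in Q\setminus P$, the top blocks $B$ with $y\in f_0(B)$ are dual to faces of a single simplex of $T$.}
\end{equation}

Triangulate $Q$ so that $P$ and the $H$-images of all simplices of $Y$ are subcomplexes. Let $\Sigma$ be the union of $Q$ with the cone over its $(n-3)$-skeleton. Then $\dim\Sigma=n-2$. Collapsing the cone gives a homotopy equivalence $\Sigma\simeq\bigvee_q\mathbb S^{n-2}_q$, where $q$ ranges over the $(n-2)$-simplices of $Q$.

\subsection{Multiplicity estimate}

\begin{lemma}\label{Lem: multiplicity}
Each fiber of $f_0$ is contained in the union of $CA\delta^{-2}+O(\delta^{-1})$ points and $O(\delta^{-1})$ top blocks.
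\end{lemma}

\begin{proof}
For $y\notin P$ this follows from \eqref{Eq: private}. Let $y\in P$, and let $\Gamma$ be the union of the cells of $h^{-1}(y)$ on which $\varphi$ has rank at most one. Then $\varphi(\Gamma)$ consists of $O(1)$ points and segments, so it meets $O(\delta^{-1})$ top blocks. These are the blocks in the statement.

Let $B$ be any other top block. By (b), it contains at most $(n-1)!\cdot\#(h^{-1}(y)\cap B_N)$ points of $f_0^{-1}(y)$. Each point of $h^{-1}(y)\cap B_N$ lies in a $2$-cell $c$ of the fiber on which $\varphi$ is injective. The convex polygon $\varphi(c)$ has perimeter $O(1)$, so it meets at most $C\Area(\varphi(c))\delta^{-2}+O(\delta^{-1})$ simplices of $T$. By \eqref{Eq: transversal}, a bound of the same form holds for the number of pairs $(x,B)$ with $x\in c\cap B_N$. Sum over the $O(1)$ cells $c$ and use $\sum_c\Area(\varphi(c))\leq A$.
\end{proof}

\subsection{Extension over the manifold}

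\begin{lemma}\label{Lem: extension}
Suppose that the fiber classes vanish, or that $n\geq5$ and $w_2(M)$ vanishes on them. Then $f_0:Z\to\Sigma$ extends continuously over $M$.
\end{lemma}

\begin{proof}
Let $\omega_q(B)$ be the coefficient of $q$ in $(f_0)_*B$. This defines a cellular $(n-2)$-cochain for the block decomposition of $M$. If $E$ is an $(n-1)$-dimensional block, then by (a)
\[
(f_0)_*\partial E=H_*\big(\partial E_N+\Lambda\partial\partial E_N\big)=\partial(h_*E_N)=0,
\]
because $\dim P=n-2$. So $\omega_q$ is a cocycle.

If $q\not\subset P$, then by \eqref{Eq: private} the dual $2$-cycle lies in one simplex of $T$, so $[\omega_q]=0$. If $q\subset P$ and $y\in q$ is generic, then $\omega_q(B)$ is the signed count of $h^{-1}(y)\cap B_N$. This is the intersection number of $B$ with $\varphi(h^{-1}(y))$. So $[\omega_q]$ is Poincar\'e dual to a fiber class.

If the fiber classes vanish, all the $\omega_q$ are coboundaries. Since $\dim Z=n-2$ and $\Sigma$ is $(n-3)$-connected, $f_0$ is then null-homotopic by the Hopf--Whitney theorem, and it extends.

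In the second case we use Steenrod's extension theorem \cite{St}. For $d\geq3$, a map from the $d$-skeleton of a $(d+2)$-dimensional complex to $\mathbb S^d$ extends over the complex if its degree cochain is a cocycle $\omega$ with $\mathrm{Sq}^2[\omega]=0$. As $M$ is oriented, Wu's formula gives $\mathrm{Sq}^2[\omega_q]=w_2(M)\smile[\omega_q]=0$. So the composition
\[
Z\to\bigvee_q\mathbb S_q^{n-2}\subset\prod_q\mathbb S_q^{n-2}
\]
extends over $M$. The cells of the product outside the wedge have dimension at least $2n-4>n$. By cellular approximation, the extension can be deformed into the wedge relative to $Z$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{Thm: main}}
In case (ii), use the given slicing. In case (i), take any homological slicing and apply Lemma \ref{Lem: spin}. Let $A$ be the area of the slicing so obtained, and construct $f_0$ as in Subsection \ref{Subsec: construction}. By Lemmas \ref{Lem: multiplicity} and \ref{Lem: extension}, Proposition \ref{Prop: squeeze} applies with
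\[
m=O(1),\qquad k=CA\delta^{-2}+O(\delta^{-1}),\qquad l=O(\delta^{-1}).
\]
Therefore $\waist(M,g)\leq CA+O(\delta)$. Let $\delta\to0$. \qed

\section{Proofs of Theorems \ref{Thm: conformal} and \ref{Thm: Dehn}}\label{Sec: applications}

Theorem \ref{Thm: conformal} rests on the following estimate, which does not involve curvature.

\begin{proposition}\label{Prop: Morrey}
Suppose that every ball in $(M,g_0)$ can be covered by $\mathfrak d$ balls of half its radius. Let $V>0$ be a smooth function such that
\begin{equation}\label{Eq: Morrey}
\int_{B_r(x)}V\,d\mathrm{vol}_{g_0}\leq\Theta\,r^{n-2}\qquad\text{for all }x\in M,\ r>0.
\end{equation}
Then $\waist(M,Vg_0)\leq C(n,\mathfrak d)\,\Theta$.
\end{proposition}

\begin{proof}
In this proof $C$ may depend on $\mathfrak d$. By Theorem \ref{Thm: main}(ii), it suffices to find a homological slicing of $(M,Vg_0)$ with area at most $C\Theta$ and vanishing fiber classes.

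\medskip\noindent{\bf Step 1.} Cutoff functions at all scales.
\medskip

Take $T$ as in Subsection \ref{Subsec: setup} for the metric $g_0$, with $\delta^2\max V\leq\Theta$. Put $r_j=2^j\delta$, and fix $m$ with $r_m>\diam(M,g_0)$. Let $\mathcal V_0$ be the vertex set of $T$, and for $v\in\mathcal V_0$ let $\xi_v$ be the barycentric coordinate. For $1\leq j\leq m$, let $\mathcal V_j$ be a maximal $r_j$-separated set, and put
\[
\xi_v=\min\big\{1,\,(2-d_{g_0}(v,\cdot)/r_j)_+\big\},\qquad v\in\mathcal V_j.
\]
Let $\mathcal V$ be the disjoint union of the $\mathcal V_j$.

Triangulate $X=M\times[-1,m]$ by the standard subdivision of the prisms $\tau\times[j,j+1]$, $\tau\in T$. For $v\in\mathcal V$, let $\Phi_v:X\to\R$ be affine on simplices, with value at the vertex $(w,j)$ equal to $\xi_v(w)$ if $v\in\mathcal V_j$ and to zero otherwise. Put $c=1/(4n+8)$. On $X_+=M\times[0,m]$ these functions have the following properties.
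\begin{itemize}
\item $\max_v\Phi_v\geq4c$, because at each vertex some $\Phi_v$ equals one.
\item For $v\in\mathcal V_j$, the function $\Phi_v$ is supported in $B_{Cr_j}(v)\times[j-1,j+1]$ and is $C$-Lipschitz for the metric $r_j^{-2}g_0+dt^2$.
\item The support of $\Phi_v$ meets at most $C$ other supports.
\end{itemize}

\medskip\noindent{\bf Step 2.} Choice of levels.
\medskip

Choose $a_v\in[0,c]$ independently and uniformly at random. For $J\subset\mathcal V$ with $|J|=n$, put
\[
S_J=\big\{x\in X_+:\ \Phi_v(x)\geq c\ \text{ and }\ \Phi_v(x)+a_v=\Phi_w(x)+a_w\ \text{ for all }v,w\in J\big\}.
\]
Almost surely the $a_v$ are distinct, and the $n-1$ equations defining each $S_J$ are transversal on every simplex. In particular $\dim S_J\leq2$. Let $A_J$ be the area of the projection $S_J\to(M,Vg_0)$.

Let $v\in J\cap\mathcal V_j$. Then $A_J\leq\int_{S_J}r_j^2V\,d\mathcal H^2$, where $\mathcal H^2$ is taken in the metric $r_j^{-2}g_0+dt^2$. The coarea formula in this metric and \eqref{Eq: Morrey} give
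\[
\mathbb E A_J\leq C\,r_j^{2-n}\int_{B_{Cr_j}(v)}V\,d\mathrm{vol}_{g_0}\leq C_1\Theta .
\]
We need only consider those $J$ for which the supports of the $\Phi_v$, $v\in J$, have a common point. Each such $J$ intersects at most $C_2$ others, and $A_J$ depends only on the $a_v$ with $v\in J$. The event $A_J>4C_1C_2\Theta$ has probability at most $1/(4C_2)$.

The local lemma \cite{EL} says that finitely many events, each of probability at most $1/(4d)$ and each mutually independent of all but at most $d$ others, are all avoided with positive probability. So we can fix generic $a_v$ with
\begin{equation}\label{Eq: all faces}
A_J\leq C\Theta\qquad\text{for all }J.
\end{equation}

\medskip\noindent{\bf Step 3.} The slicing.
\medskip

Put $\chi=\min\{1,1+t\}$. Choose a small $\ve>0$, and then $\vartheta>0$ much smaller. Let $u_v$ be obtained from $\Phi_v+a_v\chi$ by changing its values at the vertices with $t\in\{-1,0\}$, generically and by at most $\vartheta$. At each point let $u_{(1)}\geq u_{(2)}\geq\cdots$ be the values $u_v$ in decreasing order, and put $\rho=u_{(1)}-u_{(n)}$. After adjusting $\ve$ slightly, it is a regular value of the PL function $\rho$. Define
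\[
N=\{\rho=\ve\},\qquad h=\big((u_v-u_{(n)})_+\big)_{v\in\mathcal V},
\]
and let $\varphi:N\to M$ be the projection.

We have $\rho<\ve$ on $M\times\{-1\}$ and $\rho>\ve$ on $M\times\{m\}$. So $N$ is a closed oriented hypersurface, and $\varphi$ has degree one. The map $h$ takes values in the $(n-2)$-dimensional polyhedron
\[
P=\big\{y\in[0,\ve]^{\mathcal V}:\ \max_vy_v=\ve,\ \text{at most $n-1$ coordinates are nonzero}\big\}.
\]
The formula $\ve\rho^{-1}(u_v-u_{(n)})_+$ extends $h$ to a map $\{\rho\geq\ve\}\to P$ that is constant on $M\times\{m\}$. By Poincar\'e--Lefschetz duality, the generic fibers of $h$ bound in $\{\rho\geq\ve\}$. Hence the fiber classes vanish.

\medskip\noindent{\bf Step 4.} Area of the fibers.
\medskip

Fix $y\in P$ and $v_*$ with $y_{v_*}=\ve$. Let $x\in h^{-1}(y)$, and let $J$ index $n$ largest values among the $u_v(x)$. Then $v_*\in J$, the value $u_{v_*}(x)$ is maximal, and
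\begin{equation}\label{Eq: fiber}
u_v(x)-u_w(x)=y_v-y_w\qquad(v,w\in J).
\end{equation}

Suppose first that $x\in X_+$. For $v\in J$ we have $\Phi_v(x)\geq3c-\ve-2\vartheta\geq2c$. So only $C$ sets $J$ can occur for the given $v_*$. As $\ve,\vartheta\to0$, the equations \eqref{Eq: fiber} converge, uniformly in $y$, to the transversal equations defining $S_J$. For small $\ve$ and $\vartheta$, the part of the fiber belonging to $J$ therefore has dimension at most two and area at most $A_J+\Theta$. By \eqref{Eq: all faces}, the part of the fiber in $X_+$ has area at most $C\Theta$.

Suppose now that $x\in\tau\times[-1,0]$. Here $\Phi_v=0$ unless $v$ is a vertex of $\tau$, and the remaining $\Phi_v$ add up to $\chi$. Since $\rho(x)=\ve$, we have $\chi(x)\geq\ve/3$. For small $\vartheta$, two things follow.
\begin{itemize}
\item The index $v_*$ is a vertex of $\tau$, since $c<1/(n+1)$.
\item The values $u_v(x)$ with $v\notin\tau$ are in the same order as the $a_v$.
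\end{itemize}
So only $C$ pairs $(\tau,J)$ can occur. By genericity, \eqref{Eq: fiber} cuts each simplex of $\tau\times[-1,0]$ in a convex set of dimension at most two. The projection of this set has area at most $C\delta^2\max V\leq C\Theta$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: conformal}]
Write $g=w^{4/(n-2)}g_0$ and $R(g)g=Vg_0$, and put $b=4(n-1)/(n-2)$. The equation for conformal change is
\[
-b\Delta_{g_0}w+R(g_0)w=Vw.
\]
Multiply by $\zeta^2/w$, where $\zeta$ is a Lipschitz function, and integrate by parts. This gives
\[
\int_MV\zeta^2\,d\mathrm{vol}_{g_0}\leq\int_M\big(b|\nabla\zeta|^2+R(g_0)\zeta^2\big)\,d\mathrm{vol}_{g_0}.
\]
With a cutoff function between $B_r$ and $B_{2r}$ we obtain
\begin{equation}\label{Eq: capacity}
\int_{B_r}V\leq b\,r^{-2}\,\mathrm{vol}(B_{2r})+\int_{B_{2r}}|R(g_0)|.
\end{equation}

Petrunin \cite{Pet} proved that $\int_{B_1}R\leq C(n)$ on every complete $n$-manifold with sectional curvature at least $-1$. Since $R(g_0)\geq-n(n-1)$, scaling and the Bishop--Gromov inequality bound the right side of \eqref{Eq: capacity} by $C(n,D)r^{n-2}$ for $r\leq D$. So \eqref{Eq: Morrey} holds for all $r$ with $\Theta=C(n,D)$. The Bishop--Gromov inequality also gives $\mathfrak d\leq C(n,D)$, and Proposition \ref{Prop: Morrey} proves the first assertion. The second follows from $\sigma g\leq R(g)g$.

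If $g_0$ has nonnegative sectional curvature, scale it to have diameter one. If $g_0$ is Einstein, its scalar curvature is positive because $R(g)>0$, so we may assume $\mathrm{Ric}(g_0)=(n-1)g_0$. Then its diameter is at most $\pi$, we have $\mathfrak d\leq C(n)$, and the right side of \eqref{Eq: capacity} is at most $C(n)r^{n-2}$ for $r\leq\pi$.
\end{proof}

\begin{remark}
The last term of \eqref{Eq: capacity} cannot be bounded by $C(n)r^{n-2}$ under $\mathrm{Ric}(g_0)\geq0$ alone. This is shown by the counterexamples to Yau's conjecture of Hao--Zhu \cite{HZ} and Xu \cite{Xu}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{Thm: Dehn}]
We construct a homological slicing, following the idea of \cite{NRS}. Put $r=\FillRad(M,g)$ and take $T$ fine. Project a filling of $M$ in $L^\infty(M)$ to nearest vertices of $T$, as in \cite{Gro83}. This shows that the fundamental cycle of $T$ bounds an integral chain of abstract simplices, each spanned by vertices of $T$ at mutual distances less than $7r/3$. Gluing these simplices along cancelling facets, and to $T$ along the remaining facets, gives an oriented $(n+1)$-pseudomanifold $X$ with boundary $T$.

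Extend the identity of $M$ to a PL map $e:M\cup X^{(2)}\to M$. Send the edges to paths of length less than $7r/3$, and fill the triangles by disks of area at most $\Dehn(7r)+\delta^2$.

Let $X'$ and $X''$ be the first and second barycentric subdivisions. Let $P\subset X'$ be spanned by the barycenters of the simplices of dimension at least three, so that $\dim P=n-2$. Each simplex of $X'$ is a join $\alpha*\beta$ with $\alpha\subset X^{(2)}$ and $\beta\subset P$. As in Proposition \ref{Prop: squeeze}, let $\mathcal N\subset X''$ be spanned by the $\widehat{\alpha*\beta}$ with $\beta\neq\emptyset$, and let $\pi:\mathcal N\to P$ be the simplicial retraction. The boundary $N$ of $\mathcal N$ is a closed oriented $n$-pseudomanifold. It is the union of $\mathcal N\cap M$ and the frontier of $\mathcal N$, where also $\alpha\neq\emptyset$.

Let $\kappa:X''\to X'$ be a simplicial map sending $\widehat{\alpha*\beta}$ to a vertex of $\alpha$ if $\alpha\neq\emptyset$, and to a vertex of $\beta$ otherwise. It restricts to a map of degree one on $M$. It sends the frontier of $\mathcal N$, and also $M\setminus\mathcal N$, into $X^{(2)}$. Hence $\varphi=e\circ\kappa:N\to M$ is defined and has degree one.

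Apply Lemma \ref{Lem: refine} to $\pi|_N$ and call the resulting map $h$. Each fiber of $\pi$ lies in a single simplex of $X$, so each fiber of $h$ consists of at most $C$ convex cells of dimension at most two. The map $\kappa$ sends each of these cells affinely into a simplex of $T$ or into a triangle of $X$. So the slicing has area at most $C(\Dehn(7r)+\delta^2)$. The first assertion follows from Theorem \ref{Thm: main}(i) as $\delta\to0$.

For the second assertion we use the filling radius corollary of \cite{OAI}: a closed $n$-manifold with $n\geq4$ and $R\geq\sigma>0$ has $\FillRad\leq C(n)/\sqrt\sigma$.
\end{proof}

\end{document}
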